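\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf \# Step #1}\par\nopagebreak\smallskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\title{Sharp large scale asymptotics of velocity-jump processes\\ and the position of accelerating fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linear BGK equation in the regime of large deviations, in arbitrary dimension. For Gaussian velocities, Bouin, Calvez, Grenier and Nadin proved that the logarithmic transformation of the solution converges to a function given by a kinetic Hopf-Lax formula. We prove this convergence for general velocity distributions $e^{-\varphi/\eps}$, with no convexity, symmetry or homogeneity, and we find its optimal rate. We then compute the solution itself up to a factor $1+o(1)$. For a class of radial distributions containing $e^{-|v|^\gamma/\gamma}$ for all $\gamma>0$, we do the same for the fundamental solution. As an application, we locate the accelerating front of the kinetic Fisher-KPP equation up to an error which is small compared with its width, and we prove uniform convergence to a logistic profile.
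\end{abstract}

\section{Introduction}

We are interested in the size, as $\eps\to0$, of the solution of the linear BGK equation
\begin{equation}\label{eq:main}
\partial_t f^\eps+v\cdot\nabla_x f^\eps=\frac1\eps\left(M_\eps(v)\rho^\eps-f^\eps\right),\qquad f^\eps(0,\cdot)=f_0^\eps=e^{-u_0/\eps},
\end{equation}
where $x,v\in\R^n$, $\rho^\eps=\int f^\eps\,dv$, and $M_\eps=Z_\eps^{-1}e^{-\varphi/\eps}$ is a probability density. The underlying particles travel along straight runs, and draw a new velocity from $M_\eps$ at rate $1/\eps$.

Suppose that $\varphi=|v|^2/2$ and that $u_0-|v|^2/2$ is continuous and bounded. Bouin, Calvez, Grenier and Nadin \cite[Theorems 1.5 and 1.8]{BCGN} proved that $u^\eps=-\eps\log f^\eps$ converges locally uniformly to the viscosity solution of a non-local Hamilton-Jacobi equation, and that this solution is
\begin{equation}\label{eq:HL}
U(t,x,v)=\inf\left\{u_0\Big(x-\sum_{i=0}^Ns_i\sigma_i,\sigma_0\Big)+\sum_{i=1}^N\varphi(\sigma_i)+\sum_{i=0}^Ns_i\mathbf 1_{\sigma_i\ne0}\right\}.
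\end{equation}
The infimum runs over $N\ge0$, durations $s_i\ge0$ with sum $t$, and velocities $\sigma_i$ with $\sigma_N=v$. They deduced that the front of the one-dimensional kinetic Fisher-KPP equation with growth rate $r$ lies at $(\Upsilon+o(1))t^{3/2}$, where $\Upsilon=(2r/3)^{3/2}/(1+r)$. These results come with no rate, and the extension to other distributions was left open.

We improve them in three directions. First, we prove that $u^\eps\to U$ for general $\varphi$ and $u_0$, with the optimal rate. Second, we give an equivalent of $f^\eps$ rather than of its logarithm. Third, we determine the position and the shape of the front. For instance, in the very setting of \cite[Theorem 6.1]{BCGN}, the profile is logistic, and it is centred at
\begin{equation}\label{eq:gaussfront}
X(t)=\Upsilon t^{3/2}+\frac{\sqrt{2rt/3}}{1+r}\left(\frac{3+r}{2r}+\log\frac{1+r}{\sqrt3\,r}\right)+o(\sqrt t).
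\end{equation}

\paragraph{Connection with large deviations.}
Sums of stretched exponential variables reach large values by one big jump, corrected by a tilt of the other summands. This principle goes back to Nagaev \cite{Nag}, see also \cite{DDS}. Its relevance to \eqref{eq:main} was observed by Jara and Mallein, as reported in \cite{BCGN}, and our proofs rest on it. It has been studied for run-and-tumble particles in the physics literature \cite{MGM}, and subleading terms for independent sums are derived in \cite{Smith}. For bounded velocities the limit is a standard Hamilton-Jacobi equation \cite{BC,Cai}, whose Hamiltonian reappears below as a correction. A numerical analysis of the Gaussian limit can be found in \cite{HL}.

\paragraph{Organization of the paper.}
The results are stated in Sections \ref{sec:results} and \ref{sec:introfront}. Section \ref{sec:runs} contains two lemmas on the bounded velocities. We prove the convergence, its rate and the exact formula in Section \ref{sec:conv}. The fundamental solution is computed in Section \ref{sec:kernel}, and the front is studied in Section \ref{sec:front}.

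\paragraph{Notations.}
The positive constants $c,C$ may change from line to line, and $a\sim b$ means $a/b\to1$. Solutions are mild solutions. Asymptotic statements are proved along arbitrary sequences of parameters, hence they hold uniformly.

\subsection{Informal description and heuristics}

Call a run slow or fast according to whether its speed is below or above some threshold. Formula \eqref{eq:HL} records the fast runs only. The slow runs form a process with bounded velocities, which is governed by a small Hamiltonian. This Hamiltonian is invisible in $U$, but it enters the rate of convergence and the prefactor.

In the nonlinear problem, the front consists of the offspring of particles which have made one fast run. Growth is saturated near the origin, so postponing this run by a time $a$ costs a factor $e^{-ra}$. Hence it starts at a bounded time. From then on the particle stays ahead of the front, where the equation is linear. Finally, the front is so flat that the transition from $0$ to $1$ is driven by the logistic equation.

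\subsection{Statement of the main results}\label{sec:results}

We make the following assumption on \eqref{eq:main}.
\begin{itemize}
\item[(A)] The function $\varphi$ is locally H\"older continuous, with $\varphi(0)=0$ and $\varphi>0$ elsewhere. The function $u_0$ is continuous. Both are bounded below by $c_0\log(1+|v|)-C_0$, for some $c_0,C_0>0$.
\end{itemize}
The lower bound makes $e^{-\varphi/\eps}$ and $f_0^\eps$ integrable in $v$ for small $\eps$. We set
\[
\beta_\eps=\left|\int vM_\eps\,dv\right|+\int|v|^2M_\eps\,dv,
\]
which tends to zero. It is a multiple of $\eps^{2/\gamma}$ when $\varphi=|v|^\gamma/\gamma$.

\begin{thm}[Convergence with the optimal rate]\label{th:conv}
Assume (A).
\begin{enumerate}
\item[(i)] The function $u^\eps$ converges to $U$ locally uniformly on $(0,\infty)\times\R^{2n}$.
\item[(ii)] If $u_0$ is locally Lipschitz, then $|u^\eps-U|\le C(\eps|\log\eps|+\beta_\eps)$ on each compact subset.
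\item[(iii)] For every $\varphi$, there is a Lipschitz $u_0$ for which $(u^\eps-U)(1,0,0)$ is not $o(\eps|\log\eps|+\beta_\eps)$.
\end{enumerate}
\end{thm}

To describe $f^\eps$ itself, we separate the moving and the resting parts of a trajectory.

\begin{defi}[Configurations]\label{def:config}
A configuration of order $j\ge0$ ending at $(t,x,v)$ consists of velocities $\sigma_0,\dots,\sigma_j,\sigma_{j+1}=v$, and of nonnegative durations $s_0,\dots,s_{j+1},\tau$ with sum $t$. We call $\tau$ the resting time, and we set
\[
y=x-\sum_{i=0}^{j+1}s_i\sigma_i,\qquad \mA=\sum_{i=1}^j\varphi(\sigma_i)+\sum_{i=0}^{j+1}s_i .
\]
The cost of the configuration is $\mA+u_0(y,\sigma_0)$.
\end{defi}

Given $\delta>0$, let $H_\eps(p)$ be the Hamiltonian of \cite{BC} for the velocities $|v|\le\delta$. For $|p|\le1/(4\delta)$, it is the root in $[-1/2,1/4]$ of
\begin{equation}\label{eq:Heps}
\int_{|v|\le\delta}\frac{M_\eps(v)}{1+H_\eps(p)-p\cdot v}\,dv=1 .
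\end{equation}
We shall see that $H_\eps\to0$ in $\mathcal C^2$. Hence, if $u_0\in\mathcal C^2$, the problem $\partial_\tau S^\eps+H_\eps(\nabla_yS^\eps)=0$, $S^\eps(0,\cdot)=u_0$, is solved on a given compact set by characteristics, for small $\delta$ and $\eps$:
\begin{equation}\label{eq:S}
S^\eps(\tau,y,\sigma)=u_0(y-z_0,\sigma)+p\cdot z_0-\tau H_\eps(p),\qquad z_0=\tau\nabla H_\eps(p),\quad p=\nabla_xu_0(y-z_0,\sigma).
\end{equation}
Finally, let $\kappa_\eps=\delta_0+\eps^{-1}d\tau$, a measure on $[0,\infty)$.

\begin{thm}[Exact Hopf-Lax formula]\label{th:exact}
Assume (A) and $u_0\in\mathcal C^2$, and fix a compact subset of $(0,\infty)\times\R^{2n}$. Choose successively $\Lambda$ large, $\delta$ small and $J$ large. Then, uniformly on this set,
\begin{multline*}
f^\eps(t,x,v)=e^{-t/\eps}f_0^\eps(x-tv,v)\\
+(1+o(1))M_\eps(v)\sum_{j=0}^J\frac1{\eps^{j+1}Z_\eps^j}\int\exp\left(-\frac{\mA+S^\eps(\tau,y,\sigma_0)}\eps\right)\kappa_\eps^{*(j+1)}(d\tau)\prod_{i=0}^jds_i\,d\sigma_i .
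\end{multline*}
The integral is over the configurations of order $j$ with $|\sigma_0|\le\Lambda$ and $\delta<|\sigma_i|\le\Lambda$ for $1\le i\le j$. One can take $J=1$ if $\varphi$ is convex. In the Gaussian case, one can also replace $S^\eps$ with $u_0-\eps\tau|\nabla_xu_0|^2$.
\end{thm}

We turn to the fundamental solution, in the unscaled variables. Given $\lambda>0$, let $G(t,x)$ be the spatial density of the solution of $\partial_tf+v\cdot\nabla_xf=\lambda(M\rho-f)$ starting from $\delta_0(x)M(v)$. We assume the following.
\begin{itemize}
\item[(B)] $M(v)=e^{-\Phi(|v|)}$ is a probability density. The function $\Phi$ is continuous and nondecreasing on $[0,\infty)$, and $\mathcal C^2$ with $\Phi'>0$ near infinity. Moreover, $w\Phi''(w)/\Phi'(w)\to\gamma-1$ as $w\to\infty$, for some $\gamma\in(0,\infty)$.
\end{itemize}
The scale of the fast velocities is the solution $\nu=\nu(t)$ of $\gamma\Phi(\nu)=t$. Let $d=\lfloor\gamma/2\rfloor$ and $m_k=\int v_1^kM\,dv$. Let $H$ be the even polynomial of degree at most $2d$ determined by $H(0)=0$ and
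\begin{equation}\label{eq:H}
\sum_{j=0}^d\frac{\lambda m_{2j}\,p^{2j}}{(\lambda+H(p))^{2j+1}}=1+O(p^{2d+2})\qquad(p\to0).
\end{equation}
Thus $H=0$ if $\gamma<2$, and $H=m_2p^2/\lambda$ if $2\le\gamma<4$. The exponent of $G$ is
\begin{equation}\label{eq:E}
E(t,x)=\min_{0<p\le1}\left\{p|x|-tH(p)+\Phi\left(\frac{|\lambda+H(p)|}p\right)\right\}.
\end{equation}

\begin{thm}[Exact asymptotics of the kernel]\label{th:kernel}
Assume (B). Let $t\to\infty$ and $|x|/(t\nu)\to\xi\in(0,\infty)$, and set $s_*=t(\xi^\gamma/\lambda)^{1/(1+\gamma)}$. Then
\[
G(t,x)\sim\begin{cases}
\lambda(t-s_*)\sqrt{\dfrac{2\pi\lambda}{1+\gamma}}\;s_*^{1/2-n}\,e^{-E(t,x)}&\text{if }\xi^\gamma<\lambda,\\[3mm]
(1-\lambda\xi^{-\gamma})^{-2}\,t^{-n}M(x/t)\,e^{-\lambda t}&\text{if }\xi^\gamma>\lambda.
\end{cases}
\]
\end{thm}

Proposition \ref{prop:G} gives an equivalent which is also valid across the transition $\xi^\gamma=\lambda$.

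\subsection{Discussion}

For the standard Gaussian, $\lambda=1$ and $|x|/t^{3/2}\to\xi\in(0,1)$, Theorem \ref{th:kernel} reads
\[
G(t,x)\sim\frac{(2\pi)^{(1-n)/2}}{\sqrt3}\left(t-|x|^{2/3}\right)|x|^{(1-2n)/3}\exp\left(-\frac32|x|^{2/3}+\frac t{|x|^{2/3}}-1\right).
\]
The first term in the exponential is the action found in \cite{BCGN}. The rest of the exponential comes from the slow runs. Their contribution is negligible for $\gamma<2$ and unbounded for $\gamma>2$, so the Gaussian case is critical.

For non-Gaussian $\varphi$, we identify the limit by \eqref{eq:HL}, and we do not develop a viscosity theory for it. Assumption (B), which is used for the kernel and for the front, leaves out anisotropic distributions, algebraic tails, and functions $\Phi$ growing faster than every power.

\subsection{Accelerated fronts in reaction-transport equations}\label{sec:introfront}

For $r>0$, the kinetic Fisher-KPP equation is
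\begin{equation}\label{eq:kpp}
\partial_tf+v\cdot\nabla_xf=M\rho-f+r\rho(M-f),\qquad f(0,x,v)=g_0(x,v)M(v).
\end{equation}
Its travelling waves were studied in \cite{CHS,BCN}. For Gaussian $M$ and $n=1$, the order $t^{3/2}$ of the front position was proved in \cite{BCN}, and the constant $\Upsilon$ in \cite{BCGN}. The role of the logistic equation in accelerated propagation is known for slowly decaying data \cite{HR} and for fat-tailed dispersal kernels \cite{BGHP}. The closest second order result that we know of is due to Dyszewski, Gantert and H\"ofelsauer \cite{DGH}. It concerns the maximum of a branching random walk with stretched exponential steps, and it exhibits the same critical case.

We take $\lambda=1+r$, and we consider two kinds of initial data.
\begin{itemize}
\item[(a)] $n\ge1$, and $g_0$ is measurable with values in $[0,1]$, not zero almost everywhere, and zero for $|x|>D$. For almost every $x$, $g_0(x,v)$ has a limit $g_\infty(x)$ as $|v|\to\infty$.
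\item[(b)] $n=1$ and $g_0=\mathbf 1_{x\le0}$, as in \cite{BCGN}.
\end{itemize}
The duration of the fast run, its speed, and the width of the front will be
\[
s_t=\frac{\gamma r\,t}{(1+\gamma)\lambda},\qquad w_t=\left(\frac{\gamma r}{1+\gamma}\right)^{1/\gamma}\nu(t),\qquad\ell(t)=\frac{w_t}\lambda .
\]
We set $B(t)=A\sqrt{2\pi\lambda/(1+\gamma)}\,s_t^{1/2-n}$, where
\[
A=\int g_\infty\,dz+\lambda\int_0^\infty\!\!\int e^{-ra}\rho(a,z)\,dz\,da\quad\text{in case (a)},\qquad A=\frac{w_t}r\quad\text{in case (b)}.
\]

\begin{thm}[Position and shape of the front]\label{th:front}
Assume (B), and let
\begin{equation}\label{eq:X}
X(t)=\max_{0<p\le1}\frac1p\left\{(r+H(p))t+\log B(t)-\Phi\left(\frac{|\lambda+H(p)|}p\right)\right\}.
\end{equation}
In case (a), we have
\[
\lim_{t\to\infty}\ \sup_{x\in\R^n}\int\left|f(t,x,v)-\frac{M(v)}{1+\exp\big((|x|-X(t))/\ell(t)\big)}\right|dv=0 .
\]
In case (b), the same holds with $x$ in place of $|x|$.
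\end{thm}

\begin{cor}\label{cor:power}
If $M=Z^{-1}e^{-|v|^\gamma/\gamma}$ with $\gamma>0$, there are constants $\Upsilon_j$, independent of $g_0$, such that
\[
X(t)=\sum_{j=0}^{\lfloor\gamma/2\rfloor}\Upsilon_j\,t^{1+(1-2j)/\gamma}+\ell(t)\left(\log\frac{B(t)}Z+o(1)\right),\qquad\Upsilon_0=\frac1{1+r}\left(\frac{\gamma r}{1+\gamma}\right)^{1+1/\gamma}.
\]
For $\gamma=2$ in case (b), this is \eqref{eq:gaussfront}.
\end{cor}

The analogue of Bramson's logarithmic correction \cite{Bra} is therefore $(\frac12-n)\ell(t)\log t$ in case (a), and $(\frac1\gamma-\frac12)\ell(t)\log t$ in case (b). The latter changes sign at the Gaussian. If $g_\infty$ does not exist, comparison with the data $g_0\mathbf 1_{|v|\le K}$, for $K$ large, and $\mathbf 1_{|x|\le D}$ still locates the front up to $O(\ell(t))$. Exact rates of acceleration were conjectured in the first preprint version of \cite{BCGN}, and we claim no priority for the value of $\Upsilon_0$.

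\section{Slow runs and fast runs}\label{sec:runs}

Let $M$ be a probability density on $\R^n$, and let $\lambda>0$. The velocity $V_t$ is drawn from $M$ at time $0$ and at the times of a Poisson process of rate $\lambda$. The position is $Y_t=\int_0^tV_\tau\,d\tau$. The $N+1$ runs which make up $[0,t]$ have durations $s_i$ and velocities $\sigma_i$ distributed according to
\begin{equation}\label{eq:law}
\lambda^Ne^{-\lambda t}\prod_{i=0}^NM(\sigma_i)\,d\sigma_i\;ds .
\end{equation}
Here $ds$ is the Lebesgue measure in any $N$ of the durations, whose sum is $t$.

Given a threshold $R$, a run is \emph{slow} if $|\sigma_i|\le R$, and \emph{fast} otherwise. We set
\[
\mu_\tau(dz)=\P(Y_\tau\in dz,\ \text{all runs in $[0,\tau]$ are slow}),\qquad\mu_0=\delta_0,\qquad\kappa=\delta_0+\lambda\,d\tau .
\]
We shall sum \eqref{eq:law} over strings of consecutive slow runs, possibly empty, with total duration $\tau$ and displacement $z$. With the adjacent jumps included, such a string has weight $\kappa(d\tau)\mu_\tau(dz)$ at either end of the trajectory, and $\lambda\kappa(d\tau)\mu_\tau(dz)$ between two given runs.

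The first lemma uses the eigenfunction of \cite{BC}.

\begin{lem}\label{lem:eigen}
Assume that $\int_{|v|\le R}M\ge3/4$, and let $k\in\R^n$ satisfy $|k|R\le\lambda/4$. For $h\in[-\lambda/2,\lambda/4]$, set
\[
\chi(v)=\frac\lambda{\lambda+h-k\cdot v},\qquad\theta(h)=\int_{|v|\le R}M\chi\,dv.
\]
The equation $\theta=1$ has a unique root $\mathsf H$, and $|\mathsf H-h|\le3\lambda|\theta(h)-1|$ for all such $h$. For all $\tau\ge0$,
\[
\left(1+\frac{16}\lambda\Big(|\mathsf H|+|k|\int_{|v|\le R}|v|M\,dv\Big)\right)^{-1}\le e^{-\tau\mathsf H}\int e^{k\cdot z}\mu_\tau(dz)\le1 .
\]
\end{lem}

\begin{proof}
We have $2/3\le\chi\le4$ for $|v|\le R$. Moreover $\theta(-\lambda/2)\ge1\ge\theta(\lambda/4)$, and $-\theta'=\lambda^{-1}\int_{|v|\le R}M\chi^2\ge1/(3\lambda)$. This proves the first claims.

Now take $h=\mathsf H$ and $\tau>0$. In $L^2(\{|v|\le R\},M\,dv)$, we have $\int e^{k\cdot z}\mu_\tau(dz)=\langle1,e^{\tau\mathcal L}1\rangle$, where $\mathcal L\phi=(k\cdot v-\lambda)\phi+\lambda\langle\phi,1\rangle$ is bounded and self-adjoint. We have $\mathcal L\chi=\mathsf H\chi$ and $\langle\chi,1\rangle=1$. By the Cauchy-Schwarz inequality,
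\[
\langle\mathcal L\phi,\phi\rangle=\mathsf H\|\phi\|^2-\lambda\langle\phi^2,1/\chi\rangle+\lambda\langle\phi,1\rangle^2\le\mathsf H\|\phi\|^2 .
\]
The spectral theorem gives $\|\chi\|^{-2}\le e^{-\tau\mathsf H}\langle1,e^{\tau\mathcal L}1\rangle\le1$. We conclude with the identity $\|\chi\|^2=1+\lambda^{-1}\langle\chi^2,k\cdot v-\mathsf H\rangle$.
\end{proof}

The second lemma is a form of Laplace's method which requires no local limit theorem.

\begin{lem}\label{lem:laplace}
Let $K\ge1$ and $0<\varrho\le1/(4nK)$. For each small $\eps$, let $\mu$ be a positive measure on the ball $\{|z|\le\varrho\}$, and let $F$ be a $\mathcal C^2$ function on this ball with $|\nabla F|,|D^2F|\le K$. Assume that
\[
\int e^{p\cdot z/\eps}\mu(dz)=\exp\big(\mathcal H(p)/\eps+o(1)\big)\quad\text{uniformly for }|p|\le K+1,
\]
where $\alpha=\|\mathcal H\|_{\mathcal C^2}\to0$ as $\eps\to0$. Then, for small $\eps$, the system $z_0=\nabla\mathcal H(p)$, $p=-\nabla F(z_0)$ has a unique solution, and
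\[
\int e^{-F(z)/\eps}\mu(dz)\sim\exp\left(-\frac{F(z_0)+p\cdot z_0-\mathcal H(p)}\eps\right).
\]
\end{lem}

\begin{proof}
The system is solved by contraction. Let $z$ be random, with law proportional to $e^{p\cdot z/\eps}\mu(dz)$. Since $|F(z)-F(z_0)+p\cdot(z-z_0)|\le K|z-z_0|^2/2$, it suffices to show that $W=\exp(K|z-z_0|^2/(2\eps))$ tends to $1$ in $L^1$. By assumption,
\[
\E\,e^{k\cdot(z-z_0)/\eps}\le2e^{\alpha|k|^2/\eps}\qquad\text{for }|k|\le1.
\]
We apply Markov's inequality with $k$ along the coordinate axes. Taking for $|k|$ a large multiple of $\sqrt\eps$ shows that $W\to1$ in probability. For $0\le b\le2\varrho$, taking $|k|=2K\sqrt n\,b\le1$ gives $\P(|z-z_0|\ge b)\le4ne^{-Kb^2/\eps}$ when $\alpha$ is small. This probability vanishes for $b>2\varrho$. Hence $\P(W\ge u)\le4nu^{-2}$ for $u\geq 1$, and $W$ is uniformly integrable.
\end{proof}

\section{Convergence of $u^\eps$ and the exact formula}\label{sec:conv}

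We prove Theorems \ref{th:conv} and \ref{th:exact}. Estimates are uniform for small $\eps$ and for $(t,x,v)$ in a fixed compact subset $\mathcal Q$ of $(0,T]\times\R^{2n}$. We use Section \ref{sec:runs} with $M=M_\eps$, $\lambda=1/\eps$ and $R=\delta$.

Let $U_1(t,x,v)$ be the infimum of the costs in Definition \ref{def:config}. In \eqref{eq:HL}, the time spent at velocity zero can be counted as resting time. Conversely, a run of duration $\tau$ and velocity zero can be inserted in any configuration. Therefore
\begin{equation}\label{eq:U1}
U=\min\{t+u_0(x-tv,v),\ \varphi(v)+U_1\}.
\end{equation}

\step{1: The slow runs.}

Assumption (A) implies $\eps^C\le Z_\eps\le C$. The quantity $\varphi_a=\inf_{|v|\ge a}\varphi$ is positive for $a>0$, and it tends to infinity with $a$. Since $\varphi\ge(\varphi_a+\varphi)/2$ on $\{|v|\ge a\}$, we have for small $\eps$
\begin{equation}\label{eq:tailM}
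\int_{|v|\ge a}(1+|v|^2)M_\eps\,dv\le e^{-\varphi_a/(3\eps)}.
\end{equation}
As $a$ is arbitrary, it follows that $\beta_\eps\to0$ and $\int_{|v|\le\delta}|v|^3M_\eps=o(\eps+\beta_\eps)$.

We apply Lemma \ref{lem:eigen} with $k=p/\eps$, so that $\mathsf H=H_\eps(p)/\eps$. If $\eps h=\int(p\cdot v+(p\cdot v)^2)M_\eps$, a second order expansion of $\chi$ gives $\theta(h)=1+o(\eps+\beta_\eps)$. Hence, uniformly for $|p|\le1/(4\delta)$ and $\tau\ge0$,
\begin{align}
H_\eps(p)&=\int\big(p\cdot v+(p\cdot v)^2\big)M_\eps\,dv+o(\eps+\beta_\eps),\label{eq:Hexp}\\
\int e^{p\cdot z/\eps}\mu_\tau(dz)&=\exp\big(\tau H_\eps(p)/\eps+o(1)\big).\label{eq:mgf}
\end{align}
Differentiating \eqref{eq:Heps} gives, with integrals over $|v|\le\delta$,
\[
\nabla H_\eps\int M_\eps\chi^2=\int vM_\eps\chi^2,\qquad D^2H_\eps\int M_\eps\chi^2=2\int(v-\nabla H_\eps)^{\otimes2}M_\eps\chi^3.
\]
Thus $H_\eps\to0$ in $\mathcal C^2$.

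\step{2: Truncation of the Duhamel series.}

Iterating the Duhamel formula gives $f^\eps=e^{-t/\eps}f_0^\eps(x-tv,v)+M_\eps(v)\Sigma$, where, with $\sigma_N=v$,
\[
\Sigma=\sum_{N\ge1}\frac{e^{-t/\eps}}{\eps^N}\int f_0^\eps\Big(x-\sum_{i=0}^Ns_i\sigma_i,\sigma_0\Big)\prod_{i=1}^{N-1}M_\eps(\sigma_i)\;d\sigma_0\cdots d\sigma_{N-1}\,ds .
\]
We sum over the slow runs among $1,\dots,N-1$, and we call $j$ the number of fast ones. This yields
\begin{equation}\label{eq:Sigma}
\Sigma=\sum_{j\ge0}\frac1{\eps^{j+1}Z_\eps^j}\int e^{-\mA/\eps}\,\mathcal I\,\prod_{i=0}^j\kappa_\eps(d\tau_i)\,ds_i\,d\sigma_i,\qquad\mathcal I=\int f_0^\eps(y-z,\sigma_0)\,\mu(dz),
\end{equation}
where $\mu=\mu_{\tau_0}*\dots*\mu_{\tau_j}$. The integral is over the configurations with $\tau=\sum\tau_i$ and $|\sigma_1|,\dots,|\sigma_j|>\delta$.

Let $U_+=1+\sup_{\mathcal Q}u_0(x,0)$, so that $U_1\le U_+-1$. By (A), we have $f_0^\eps\le\bar f(v)=e^{C_0/\eps}(1+|v|)^{-c_0/\eps}$. The index $N$ carries Poisson weights of mean $t/\eps$. Hence the terms in which $\max_{i\le j}|\sigma_i|>\Lambda$ or $j>J$ contribute at most
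\begin{equation}\label{eq:rem}
\int_{|v|>\Lambda}\bar f+\|\bar f\|_{L^1}\left[\frac T\eps\int_{|v|>\Lambda}M_\eps+\Big(\frac T\eps\int_{|v|>\delta}M_\eps\Big)^J\right].
\end{equation}
We now choose the parameters in order.
\begin{itemize}
\item We take $\Lambda$ so large that the first two terms of \eqref{eq:rem} are below $e^{-U_+/\eps}$, and that all configurations of cost at most $U_+$ have speeds at most $\Lambda-1$. We also ask that $|v|\le\Lambda$ on $\mathcal Q$.
\item Given $\eta\in(0,1/4)$, we take $K\ge1$ such that
\[
|u_0(y,\sigma)-u_0(y',\sigma')|\le\eta+K(|y-y'|+|\sigma-\sigma'|)
\]
when the positions are bounded by $\sup_{\mathcal Q}|x|+T\Lambda+1$ and the velocities by $\Lambda$. If $u_0$ is locally Lipschitz, we take $\eta=0$.
\item We take $\delta\le1/(8nK(1+T))$, and then $J\ge n+1$ so large that the last term of \eqref{eq:rem} is below $e^{-U_+/\eps}$. This is possible by \eqref{eq:tailM}.
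\end{itemize}
We denote by $\Sigma'$ the remaining part of \eqref{eq:Sigma}, so that $0\le\Sigma-\Sigma'\le3e^{-U_+/\eps}$.

\step{3: Upper and lower bounds.}

We have $e^{K|z|/\eps}\le\sum_pe^{p\cdot z/\eps}$, where $p$ runs over $\{-K,K\}^n$. So \eqref{eq:Hexp} and \eqref{eq:mgf} give $\int e^{K|z|/\eps}d\mu\le Ce^{C\beta_\eps/\eps}$ for $j\le J$. The mass of $\mu$ tends to $1$ by \eqref{eq:tailM}. Hence $\int e^{-K|z|/\eps}d\mu\ge ce^{-C\beta_\eps/\eps}$, by the Cauchy-Schwarz inequality. Therefore, in $\Sigma'$,
\begin{equation}\label{eq:I}
|\eps\log\mathcal I+u_0(y,\sigma_0)|\le\eta+C(\eps+\beta_\eps).
\end{equation}
The domain of integration has measure at most $\eps^{-C}$, and we deduce that
\[
\Sigma'\le\eps^{-C}\exp\big(-(U_1-\eta-C\beta_\eps)/\eps\big).
\]

For the lower bound, pick a configuration of cost at most $U_1+\eps$. By Carath\'eodory's theorem, the vector $\sum_{i=1}^js_i(\sigma_i,1)\in\R^{n+1}$ is a nonnegative combination of at most $n+1$ of the vectors $(\sigma_i,1)$. Since $\varphi\ge0$, we may thus assume that $j\le n+1$. Next, we convert into resting time the runs $1\le i\le j$ with $|\sigma_i|\le2\delta$. If their total duration is $s$, then $\mA$ decreases by at least $s$, and $u_0(y,\sigma_0)$ increases by at most $\eta+2K\delta s\le\eta+s$.

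We restrict the integral to the configurations whose durations are within $\eps$ of this one, and whose velocities are within $\eps^a$ of it. Here $1/a\le1$ is a H\"older exponent of $\varphi$ on $\{|v|\le\Lambda\}$. These configurations belong to $\Sigma'$, and their cost is at most $U_1+2\eta+C\eps$. Their measure is at least $\eps^C$, because $\kappa_\eps^{*(j+1)}\ge d\tau$ and $t$ is bounded away from zero. By \eqref{eq:I},
\[
\Sigma'\ge\eps^C\exp\big(-(U_1+3\eta+C\beta_\eps)/\eps\big).
\]
In particular $\Sigma\sim\Sigma'$. Together with \eqref{eq:U1}, the two bounds give $|u^\eps-U|\le3\eta+C(\eps|\log\eps|+\beta_\eps)$, where $C$ depends on $\eta$. This proves (i) and (ii) in Theorem \ref{th:conv}.

\step{4: Optimality.}

Consider the two initial data
\[
u_0^{(1)}=|v|,\qquad u_0^{(2)}=(|v|-1)_+-\min(|x|,\varphi_1),\qquad\text{where }\varphi_1=\inf_{|v|\ge1}\varphi .
\]
Both satisfy $U(1,0,0)=0$. This is clear for the first one. For the second one, staying at rest has cost zero. A configuration with $|\sigma_i|\ge1$ for some $1\le i\le j$ has $\mA\ge\varphi_1$. Any other configuration has $|y|\le\mA+(|\sigma_0|-1)_+$. So all costs are nonnegative.

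The first solution does not depend on $x$, and it equals $e^{-1/\eps}+(1-e^{-1/\eps})Z_\eps^{-1}\int e^{-|v|/\eps}dv$ at $(1,0,0)$. This is at most $CZ_\eps^{-1}\eps^n$. For the second solution, take $\delta\le\min(1/4,\varphi_1/2)$. In \eqref{eq:Sigma}, keep only $j=0$, $s_0,s_1\le\eps$ and $|\sigma_0|\le1$. Then $f_0^\eps(y-z,\sigma_0)\ge e^{-1}e^{p\cdot z/\eps}$ for every unit vector $p$. By \eqref{eq:mgf}, the second solution is at least $cZ_\eps^{-1}e^{H_\eps(p)/\eps}$ at $(1,0,0)$.

By \eqref{eq:Hexp}, we have $\max_{|p|=1}H_\eps(p)\ge c\beta_\eps-\eps$. Hence the two values of $u^\eps(1,0,0)$ differ by at least $c(\eps|\log\eps|+\beta_\eps)$. One of the two data therefore satisfies (iii).

\step{5: The exact formula.}

Let $u_0\in\mathcal C^2$. We take $\eta=0$, and we enlarge $K$ so that it also bounds $D_x^2u_0$. By \eqref{eq:mgf}, Lemma \ref{lem:laplace} applies with $F(z)=u_0(y-z,\sigma_0)$, $\mathcal H=\tau H_\eps$ and $\varrho=T\delta$. It gives $\mathcal I\sim\exp(-S^\eps(\tau,y,\sigma_0)/\eps)$, uniformly in $\Sigma'$. Since $\Sigma\sim\Sigma'$, this is the formula of Theorem \ref{th:exact}.

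Suppose that $\varphi$ is convex and $j\ge2$. Merging the runs $1,\dots,j$ into a single one, at their mean velocity, lowers the cost by at least $\varphi_\delta$. So these configurations cost at least $U_1+\varphi_\delta$, and they are negligible by Step 3. In the Gaussian case, we have $H_\eps(p)=\eps|p|^2+o(\eps)$ and $\nabla_yS^\eps=\nabla_xu_0+o(1)$. Integrating the equation for $S^\eps$ gives $S^\eps=u_0-\eps\tau|\nabla_xu_0|^2+o(\eps)$.\qed

\section{Computation of the kernel}\label{sec:kernel}

We now assume (B) and prove Theorem \ref{th:kernel}. Note that $G(t,\cdot)$ is the density of $Y_t$. In this section, $t\to\infty$ and $\xi=|x|/(t\nu)$ stays in a compact subset of $(0,\infty)$. The letter $\omega$ denotes a unit vector.

Integrating (B) shows that $\Phi'(aw)/\Phi'(w)\to a^{\gamma-1}$, that $\Phi(w)=w^{\gamma+o(1)}$, and that $w\Phi'(w)/\Phi(w)\to\gamma$. Therefore $\nu=t^{1/\gamma+o(1)}$, and
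\begin{equation}\label{eq:scale}
t^{-1}\Phi(\nu w)\to w^\gamma/\gamma\quad\text{in }\mathcal C^2_{\rm loc}(0,\infty).
\end{equation}
For each $a$, the function $w^ae^{-\Phi(w)}$ is eventually decreasing. Hence, for large $w$,
\[
\mT(w):=\int_{|v|\ge w}M\,dv\le Cw^ne^{-\Phi(w)},
\]
and the tails of the moments of $M$ satisfy the same bound with a higher power of $w$.

The threshold $R$ is any number such that $\Phi(R)$ is comparable with $t/\log t$. By \eqref{eq:scale}, we have $R=o(\nu)$. Hence the slow runs travel a distance at most $Rt=o(|x|)$.

\subsection{The exponent and a tail estimate}

\begin{lem}\label{lem:E}
Let $\bar w=(\lambda\xi)^{1/(1+\gamma)}$. The minimum in \eqref{eq:E} is attained at some $p\sim\lambda/(\nu\bar w)$, and $E(t,x)\sim\frac{1+\gamma}\gamma\bar w^\gamma t$. For each large $K$, this minimizer is eventually the only critical point in $[1/(K\nu),K/\nu]$.
\end{lem}

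\begin{proof}
Let $\mathcal E(p)$ be the function to be minimized. By \eqref{eq:scale}, $\mathcal E(\bar p/\nu)/t-\bar p\xi$ converges to $(\lambda/\bar p)^\gamma/\gamma$ in $\mathcal C^2_{\rm loc}(0,\infty)$. The function $\bar p\xi+(\lambda/\bar p)^\gamma/\gamma$ has a positive second derivative, and its minimum is $\frac{1+\gamma}\gamma\bar w^\gamma$, attained at $\lambda/\bar w$. For $p\le1/(K\nu)$, we have $\mathcal E\ge\Phi(\lambda K\nu/2)-o(t)$. For $K/\nu\le p\le1$, we have $\mathcal E\ge p(|x|-Ct)+\Phi(0)\ge K\xi t/2$. Both bounds exceed the minimum when $K$ is large.
\end{proof}

The cost of a single run is
\[
I(t,x)=\min_{0<s\le t}\big\{\lambda s+\Phi(|x|/s)\big\}=\min_{w\ge|x|/t}\big\{\Phi(w)+\lambda|x|/w\big\}.
\]
By \eqref{eq:scale}, we have $\frac{1+\gamma}\gamma\bar w^\gamma t-o(t)\le I(t,x)\le Ct$. The minimum is attained at some $s\ge ct$, so $I$ changes by $O(1/\nu)$ when $|x|$ changes by $O(1)$.

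\begin{lem}\label{lem:tail}
For $0<\tau\le t$, we have
\[
\P(Y_\tau\cdot\omega\ge|x|)\le t^C\exp\big(-I(t,x)+Ct/\nu^2\big).
\]
If we also require at least two fast runs in $[0,\tau]$, the same bound holds with an extra factor $\mT(R)$.
\end{lem}

\begin{proof}
Define $w_0=|x|/t$ and $\Phi(w_j)=\Phi(w_0)+j$. On this event, the largest speed lies in $[w_{j-1},w_j]$ for some $j\ge1$. Fix $j$, and set $w=w_j$, $k=\lambda\omega/w$ and $h=C_1/w^2$. We use the symmetry of $M$ on $\{|v|\le w/2\}$, and the bound $\lambda+h-k\cdot v\ge h$ elsewhere, to get
\[
\theta:=\int_{|v|\le w}\frac{\lambda M\,dv}{\lambda+h-k\cdot v}\le\frac\lambda{\lambda+h}\left(1+\frac{2nm_2}{w^2}\right)+\frac\lambda h\mT(w/2)\le1-\frac1{w^2}.
\]
The last inequality holds for a large constant $C_1$, and then large $t$. In \eqref{eq:law}, we write
\[
e^{-\lambda\tau}\mathbf 1_{Y_\tau\cdot\omega\ge|x|}\le e^{ht-\lambda|x|/w}\prod_{i=0}^Ne^{-s_i(\lambda+h-k\cdot\sigma_i)}.
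\]
There are $N+1$ choices for the fastest run. We bound its factor by $1$, and its velocity contributes $\mT(w_{j-1})$. We integrate the $N$ other durations over $(0,\infty)$, and each of these runs contributes $\theta$. If a second run is required to be fast, there are $N$ choices for it, and it contributes at most $(\lambda/h)\mT(R)$. We have
\[
\sum_N(N+1)\theta^N\le w^4,\qquad\sum_NN(N+1)\theta^{N-1}\le2w^6.
\]
So the two probabilities are bounded respectively by $1$ and $\mT(R)$, times
\[
Ce^{Ct/\nu^2}\sum_{j\ge1}w_j^{n+8}\exp\big(-\Phi(w_j)-\lambda|x|/w_j\big).
\]
Each exponential in the sum is at most $\exp(-\max(I,\Phi(w_j)))$, and $w_j\le\Phi(w_j)^C$. Since $I\le Ct$, the sum is at most $t^Ce^{-I}$.
\end{proof}

\subsection{Trajectories with one fast run}

Let $G_1(t,\cdot)$ be the density of $Y_t$ on the event that exactly one run is fast. Let $q(t,\cdot)$ be its density on the event that the first run is the only fast one. Since $|x|\gg Rt$, Section \ref{sec:runs} gives
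\begin{equation}\label{eq:G1}
G_1(t,x)=\iint_{a+b<t}\kappa(da)\kappa(db)\,\frac{e^{-\lambda s}}{s^n}\int M\Big(\frac{x-z}s\Big)(\mu_a*\mu_b)(dz),\qquad s=t-a-b.
\end{equation}
The formula for $q$ is obtained by replacing $\kappa(da)$ with $\delta_0(da)$.

Fix a small $\eta>0$. For $\eta t\le s\le t$, let $(w,p)$ be the solution with $w\sim|x|/s$ of
\begin{equation}\label{eq:wp}
sw+(t-s)H'(p)=|x|,\qquad sp=\Phi'(w),
\end{equation}
and set
\[
\Psi(s)=\lambda s+\Phi(w)+p(|x|-sw)-(t-s)H(p).
\]
In the variables $\bar s=s/t$, $w/\nu$ and $\nu p$, the term containing $H'$ tends to zero in $\mathcal C^1$. So \eqref{eq:scale} and the implicit function theorem provide this solution, and show that $(w/\nu,\nu p)-(\xi/\bar s,\xi^{\gamma-1}/\bar s^{\gamma})$ tends to zero in $\mathcal C^1([\eta,1])$. The system \eqref{eq:wp} says that $\Psi$ is stationary in $(w,p)$. Hence $\partial_{|x|}\Psi=p$, and
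\begin{equation}\label{eq:Psi}
\Psi'(s)=\lambda+H(p)-pw=\lambda-\frac{\xi^\gamma}{\bar s^{\gamma+1}}+o(1),\qquad t\Psi''(s)=(1+\gamma)\frac{\xi^\gamma}{\bar s^{\gamma+2}}+o(1).
\end{equation}

\begin{prop}\label{prop:G}
If $\eta$ is small enough, then, with $s=t-\tau$,
\[
G(t,x)\sim\int_{[0,(1-\eta)t]}s^{-n}e^{-\Psi(s)}\kappa^{*2}(d\tau),\qquad q(t,x)\sim\int_{[0,(1-\eta)t]}s^{-n}e^{-\Psi(s)}\kappa(d\tau).
\]
Moreover, for every fixed $D$,
\begin{equation}\label{eq:twofast}
\P(Y_t\cdot\omega\ge|x|-D,\ \text{at least two runs are fast})=o(q(t,x)).
\end{equation}
\end{prop}

\begin{proof}
Let $|k|\le C/\nu$, so that $|k|R\to0$. In Lemma \ref{lem:eigen}, take $h=H(|k|)$, and expand $\chi$ in powers of $k\cdot v/(\lambda+h)$ up to order $2d+1$. The odd terms integrate to zero, and the tails of the moments beyond $R$ are $o(1/t)$. By \eqref{eq:H}, we get $\theta(h)=1+O(\nu^{-2d-2})+o(1/t)$. This is $1+o(1/t)$, because $2d+2>\gamma$. Hence
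\[
\int e^{k\cdot z}\mu_\tau(dz)=\exp\big(\tau H(|k|)+o(1)\big)\qquad\text{uniformly for }\tau\le t.
\]
For $s\ge\eta t$, we apply Lemma \ref{lem:laplace} to $\mu_a*\mu_b$ in the variable $\bar z=z/(t\nu)$, with
\[
\eps=1/t,\qquad F(\bar z)=t^{-1}\Phi(|x-t\nu\bar z|/s),\qquad\mathcal H(\bar p)=(1-\bar s)H(|\bar p|/\nu).
\]
The support has radius at most $R/\nu\to0$, and the derivatives of $F$ are bounded by \eqref{eq:scale}. The system in the lemma is solved by $\bar p=\nu p\,x/|x|$, with $p$ as in \eqref{eq:wp}. We obtain, uniformly,
\[
e^{-\lambda s}\int M\Big(\frac{x-z}s\Big)(\mu_a*\mu_b)(dz)\sim e^{-\Psi(s)} .
\]

Since $w=|x|/s+O(1/\nu)$, we have $\Psi(s)=\lambda s+\Phi(|x|/s)+O(t/\nu^2)$. As $\Psi'$ is bounded, both integrals in the statement are at least $t^{-C}\exp(-I-Ct/\nu^2)$ for small $\eta$. The part $s\le\eta t$ of \eqref{eq:G1} is at most $t^C\exp(-\Phi(|x|/(2\eta t)))$, which is below $e^{-I-t}$ for small $\eta$. This proves the formula for $q$, and the first formula with $G_1$ in place of $G$. The estimate \eqref{eq:twofast} follows from Lemma \ref{lem:tail}, because $\Phi(R)\gg\log t+t/\nu^2$.

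It remains to show that $G\sim G_1$. Clearly $G\ge G_1$. Conditionally on the durations, $Y_t$ is a sum of independent vectors with radially nonincreasing densities. This property is preserved by convolution, so $G(t,\cdot)$ is radially nonincreasing. Hence $G(t,x)$ is at most the mean of $G(t,\cdot)$ over the ball of radius $1/2$ centred at $x-x/(2|x|)$. On this ball, $\Psi$ varies by $O(1/\nu)$, so the mean of $G_1$ is equivalent to $G_1(t,x)$. Trajectories without a fast run do not reach the ball. Those with two or more are negligible by \eqref{eq:twofast}, since $q\le G_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:kernel}]
We have $\kappa^{*2}=\delta_0+(2\lambda+\lambda^2\tau)d\tau$. If $\xi^\gamma<\lambda$, then by \eqref{eq:Psi} the function $\Psi$ has a unique critical point $s\sim s_*<t$, and $\Psi''\sim(1+\gamma)\lambda/s_*$ there. At this point $pw=\lambda+H(p)$. Substituting this relation and using \eqref{eq:wp}, we find
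\[
\Psi(s)=\mathcal E(p),\qquad\mathcal E'(p)=|x|-tH'(p)+s(H'(p)-w)=0 .
\]
So $\min\Psi=E(t,x)$, by Lemma \ref{lem:E}. Laplace's method now gives
\begin{equation}\label{eq:q}
q(t,x)\sim\sqrt{\frac{2\pi\lambda}{1+\gamma}}\;s_*^{1/2-n}e^{-E(t,x)},\qquad G(t,x)\sim\lambda(t-s_*)\,q(t,x).
\end{equation}
It also shows that the integral defining $q$ concentrates on $s\sim s_*$.

If $\xi^\gamma>\lambda$, then $\Psi'\le-c$ on $[\eta t,t]$. Moreover $\Psi(t)=\lambda t+\Phi(|x|/t)$, and $\Psi(t-\tau)-\Psi(t)\to(\xi^\gamma-\lambda)\tau$ for fixed $\tau$. We conclude by dominated convergence, since $\int e^{-(\xi^\gamma-\lambda)\tau}\kappa^{*2}(d\tau)=(1-\lambda\xi^{-\gamma})^{-2}$.
\end{proof}

\section{Position and shape of the front in kinetic reaction-transport equations}\label{sec:front}

We keep the notations of Section \ref{sec:kernel}, with $\lambda=1+r$. In case (b), we set $D=0$, and the only direction considered is $\omega=1$.

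\subsection{Preliminary estimates}

The function $g=f/M$ solves
\begin{equation}\label{eq:g}
\partial_tg+v\cdot\nabla_xg+\lambda g=\lambda\rho+r(1-\rho)g .
\end{equation}
The right-hand side is a Lipschitz function of $(\rho,g)\in[0,1]^2$, with values in $[0,\lambda]$. So Picard iteration gives a unique solution with values in $[0,1]$. Following Freidlin \cite{Fre}, we regard $r(1-\rho)$ as a given potential. The Duhamel series then reads
\begin{equation}\label{eq:FK}
e^{-rt}\rho(t,x)=\E\left[g_0(\Gamma_0,V_0)\exp\Big(-r\int_0^t\rho(\tau,\Gamma_\tau)\,d\tau\Big)\right],\qquad\Gamma_\tau=x-Y_t+Y_\tau .
\end{equation}
If $\tilde g$ is another solution, then $g-\tilde g$ solves a linear equation with absorption rate $1+r\rho\ge1$ and gain term $(\lambda-r\tilde g)(\rho-\tilde\rho)$, where $1\le\lambda-r\tilde g\le\lambda$. Its Duhamel series gives
\begin{equation}\label{eq:stab}
(\rho-\tilde\rho)_+(t,x)\le e^{rt}\,\E\big[(g_0-\tilde g_0)_+(x-Y_t,V_0)\big].
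\end{equation}
From \eqref{eq:FK}, we get
\begin{equation}\label{eq:rough}
\rho(t,x)\le e^{rt}\,\P(Y_t\cdot\omega\ge x\cdot\omega-D)\le e^{rt}(1+\lambda t)\,\mT\Big(\frac{x\cdot\omega-D}t\Big).
\end{equation}
In case (a), since $\rho\le1$ and $\mT(w)\le C\exp(-w^{\gamma/2})$, the mass $\int\rho(t,x)\,dx$ grows at most polynomially. So $A$ is finite. In case (b), \eqref{eq:stab} shows that $\rho(t,\cdot)$ is nonincreasing and tends to $1$ at $-\infty$. In both cases, the term $N=1$ of \eqref{eq:FK} shows that $\rho$ is bounded away from zero on compact subsets of $(0,\infty)\times\R^n$.

At $|x|\sim s_tw_t$, we are in the first regime of Theorem \ref{th:kernel}, with $s_*=s_t$. By Lemma \ref{lem:E}, we have $E(t,x)\sim rt$ there, and the minimizer is $p\sim1/\ell(t)$. We test each of the minima $E(t,x)$ and $E(t',x')$ with the minimizer of the other. For $t'\sim t$ and $|x|,|x'|\sim s_tw_t$, this gives
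\begin{equation}\label{eq:dE}
E(t',x')-E(t,x)=(1+o(1))\frac{|x'|-|x|}{\ell(t)}+O\Big(\frac{|t'-t|}{\nu^2}\Big).
\end{equation}
By \eqref{eq:X}, the inequality $|x|\le X(t)$ is equivalent to $E(t,x)\le rt+\log B(t)$. Therefore, for bounded $s$,
\begin{equation}\label{eq:Xprop}
X(t)\sim s_tw_t,\qquad E(t,X(t))=rt+\log B(t),\qquad X(t)-X(t-s)=(rs+o(1))\ell(t).
\end{equation}

We need two more tail estimates. By Lemma \ref{lem:tail}, for $\tau\le t$ and $\vartheta$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{eq:LD}
\P(Y_\tau\cdot\omega\ge\vartheta s_tw_t)\le\exp\big(-\vartheta^{\gamma/(1+\gamma)}rt+o(t)\big).
\end{equation}
For $|x|\sim s_tw_t$, we also have
\begin{equation}\label{eq:sharptail}
\P(Y_t\cdot\omega\ge|x|-D)\le t^Ce^{-E(t,x)}.
\end{equation}
Indeed, the event $|Y_t|\ge2\sqrt n|x|$ is negligible by \eqref{eq:LD}. On its complement, we use \eqref{eq:q}, \eqref{eq:dE} and the monotonicity of $G(t,\cdot)$.

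\subsection{The leading edge}

\begin{prop}\label{prop:edge}
Let $t\to\infty$ and $|x|\sim s_tw_t$, with $x>0$ in case (b). If $(E(t,x)-rt)/\log t\to+\infty$, then
\[
\rho(t,x)\sim B(t)\,e^{rt-E(t,x)}.
\]
\end{prop}

\begin{proof}
Let $\omega=x/|x|$. By \eqref{eq:q}, we must show that $e^{-rt}\rho(t,x)\sim A\,q(t,x)$. Note that $q(t,x)=e^{-rt+o(t)}$.

\step{1: Decomposition at the start of the fast run.}

Trajectories without a fast run do not contribute to \eqref{eq:FK}. Those with two or more contribute $o(q(t,x))$, by \eqref{eq:twofast}. For the others, let $a$ be the starting time of the fast run, $s$ its duration, $\sigma$ its velocity, and let $z=\Gamma_a$. The pieces before and after $a$ are independent, and the displacement of the second one has density $q(t-a,\cdot)$. Hence
\begin{equation}\label{eq:dec}
e^{-rt}\rho(t,x)=\int_{[0,t)}\kappa(da)\int q(t-a,x-z)\,\E_{a,z}[\mathsf m\,\mathcal K]\,dz+o(q(t,x)).
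\end{equation}
Here $\E_{a,z}$ refers to the normalized law of the second piece given its displacement $x-z$, and
\[
\mathcal K=\exp\Big(-r\int_a^t\rho(\tau,\Gamma_\tau)\,d\tau\Big).
\]
If $a=0$, then $\mathsf m=g_0(z,\sigma)$. If $a>0$, then $\mathsf m$ is the expectation \eqref{eq:FK} at $(a,z)$, restricted to slow runs, so that
\begin{equation}\label{eq:m}
0\le e^{-ra}\rho(a,z)-\mathsf m\le(1+\lambda a)\mT(R).
\end{equation}
The weight $\mathsf m$ vanishes unless $|z|\le D+Ra$ in case (a), or $z\le Ra$ in case (b).

Fix $\eta>0$. The part $a\ge\eta t$ of \eqref{eq:dec} is at most $e^{-r\eta t}e^{-rt+o(t)}$, by \eqref{eq:m} and \eqref{eq:LD}. In case (b), the part $z\le-\eta x$ is at most $\exp(-(1+\eta)^{\gamma/(1+\gamma)}rt+o(t))$. Both are $o(q(t,x))$. By a diagonal argument, this remains true for some $\eta=\eta(t)\to0$.

On the remaining domain, $t-a\sim t$ and $|x-z|\sim|x|$. The threshold $R$ is still admissible at time $t-a$. So \eqref{eq:q} and \eqref{eq:dE} give
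\begin{equation}\label{eq:ratio}
\frac{q(t-a,x-z)}{q(t,x)}=(1+o(1))\exp\left((1+o(1))\frac{|x|-|x-z|}{\ell(t)}+o(1)\,a\right).
\end{equation}

\step{2: The saturation along the trajectory.}

Fix $a$. In case (a), fix $z$ and set $\zeta=0$. In case (b), fix $\zeta\in\R$ and set $z=\ell(t)\zeta$. We claim that
\begin{equation}\label{eq:K}
\mathcal K\to\exp(-r\zeta_-/\lambda)\quad\text{in probability},\qquad\text{where }\zeta_-=\max(-\zeta,0).
\end{equation}
By the concentration noted after \eqref{eq:q}, it suffices to consider trajectories with $s\sim s_t$. Since the slow runs travel $o(|x|)$, these satisfy $\sigma/w_t-\omega\to0$. For bounded $\tau\ge a$, we then have $\Gamma_\tau\cdot\omega/\ell(t)\to\zeta+\lambda(\tau-a)$. By the limits of $\rho(\tau,\cdot)$ at infinity, $\int_a^{\tau_0}\rho(\tau,\Gamma_\tau)\,d\tau\to\zeta_-/\lambda$ for every fixed large $\tau_0$.

It remains to show that $t\rho(\tau,\Gamma_\tau)\to0$ uniformly for $\tau_0\le\tau\le t$. After extraction, we may assume that $\tau/t\to\alpha\in[0,1]$. We use \eqref{eq:rough} in each of the following cases.
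\begin{itemize}
\item If $\alpha=0$, then $\Gamma_\tau\cdot\omega-D\ge\tau w_t/2$, provided that $\tau_0$ is large in terms of $a$ and $\zeta$. Hence $\rho(\tau,\Gamma_\tau)\le e^{o(t)}\mT(w_t/2)\le e^{-ct}$.
\item If $0<\alpha<1$, then $\Gamma_\tau\cdot\omega\sim\vartheta s_tw_t$, with $\vartheta=\min(1,\alpha t/s_t)$. Since $s_t<t$, we have $\vartheta^{\gamma/(1+\gamma)}\ge\vartheta>\alpha$. Hence $\rho(\tau,\Gamma_\tau)\le e^{-ct}$, by \eqref{eq:LD}.
\item If $\alpha=1$, the fast run is over, so $\Gamma_\tau\cdot\omega\ge|x|-R(t-\tau)$. Since $R=o(\ell(t))$, the estimates \eqref{eq:sharptail} and \eqref{eq:dE} give
\[
\rho(\tau,\Gamma_\tau)\le t^C\exp\big(r\tau-E(t,x)+o(1)(t-\tau)\big)\le t^Ce^{rt-E(t,x)}.
\]
This is $o(1/t)$ by assumption.
\end{itemize}
This proves \eqref{eq:K}.

\step{3: Passage to the limit.}

In case (a), the ratio \eqref{eq:ratio} tends to $1$ for fixed $(a,z)$. It is at most $2e^{ra/2}$ when $|z|\le D+Ra$. The weight $\mathsf m$ tends to $g_\infty(z)$ if $a=0$, and to $e^{-ra}\rho(a,z)$ if $a>0$. After division by $q(t,x)$, the integrand in \eqref{eq:dec} is dominated by $2\cdot\mathbf 1_{|z|\le D}$ for $a=0$, and by $2e^{-ra/2}\rho(a,z)$ for $a>0$. Hence $e^{-rt}\rho(t,x)/q(t,x)\to A$.

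In case (b), we change variables to $\zeta=z/\ell(t)$. The ratio \eqref{eq:ratio} tends to $e^\zeta$. It is at most $2e^{ra/2-|\zeta|/2}$, because $\zeta\le Ra/\ell(t)$. We have $\mathsf m\le e^{-ra}$, and $\mathsf m\to e^{-ra}\mathbf 1_{\zeta<0}$ for $\zeta\ne0$. By dominated convergence and \eqref{eq:K},
\[
\frac{e^{-rt}\rho(t,x)}{\ell(t)\,q(t,x)}\to\int e^{-ra}\kappa(da)\int_{-\infty}^0e^{(1+r/\lambda)\zeta}\,d\zeta=\Big(1+\frac\lambda r\Big)\frac\lambda{\lambda+r}=\frac\lambda r .
\]
Since $\lambda\ell(t)/r=w_t/r=A$, the proof is complete.
\end{proof}

\subsection{The logistic profile}

\begin{proof}[Proof of Theorem \ref{th:front}]
Let $L=(\log t)^2$, and let $y=(|x|-X(t))/\ell(t)$. In case (b), read $x$ for $|x|$.

\step{1: The transition zone $|y|\le rL/3$.}

Set $\Theta=E(t,x)-E(t,X(t))$. By \eqref{eq:dE}, we have $\Theta=(1+o(1))y$, so $|\Theta|\le rL/2$. Let $t-3\lambda L\le t'\le t-L$ and $|x'-x|\le\nu^{1/2}$. By \eqref{eq:dE} and \eqref{eq:Xprop},
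\[
E(t',x')-rt'=\Theta+\log B(t)+r(t-t')+o(1)\ge rL/2-C\log t .
\]
So Proposition \ref{prop:edge} applies, and it gives $\rho(t',x')\sim e^{-\Theta-r(t-t')}\le e^{-rL/2}$ uniformly.

Let $t_1=t-L$, $|x'-x|\le L\nu^{1/4}$ and $|v|\le\nu^{1/4}$. We integrate $\partial_tg+v\cdot\nabla_xg+(1+r\rho)g=\lambda\rho$ along the characteristic, over a time $2\lambda L$:
\[
g(t_1,x',v)=(1+o(1))\int_0^{2\lambda L}\lambda e^{-s}\,e^{-\Theta-rL-rs}\,ds+O(e^{-2\lambda L})=(1+o(1))\,e^{-\Theta-rL}.
\]
Constant initial data produce solutions of $g'=rg(1-g)$. We use \eqref{eq:stab} on $[t_1,t]$ to compare $g$, from above and from below, with two such solutions starting from $(1+o(1))e^{-\Theta-rL}$. At time $t$, both are equal to $(1+e^\Theta)^{-1}+o(1)$. Only the trajectories with a speed above $\nu^{1/4}$ contribute to the error in \eqref{eq:stab}. This error is thus at most $e^{rL}(1+\lambda L)\mT(\nu^{1/4})$, which tends to zero. Therefore, uniformly in this zone,
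\begin{equation}\label{eq:profile}
\rho(t,x)=\frac1{1+e^\Theta}+o(1)=\frac1{1+e^y}+o(1).
\end{equation}

\step{2: Ahead of the front and behind it.}

For $y\ge rL/3$, we use \eqref{eq:rough}, and then \eqref{eq:sharptail} at the point $y=rL/3$. This gives $\rho\le t^Ce^{-rL/4}\to0$. In case (b), monotonicity gives $\rho\to1$ uniformly for $y\le-rL/3$.

In case (a), we use a minimum principle. Let $\underline\rho(t)$ be the infimum of $\rho(t,\cdot)$ over $\{y\le-\log t\}$, and fix a large $T$. Suppose that $\rho\ge b$ on the cylinder $[t-T,t]\times\{|x'-x|\le T^2\}$. There, we have $\partial_tg+v\cdot\nabla_xg\ge\lambda b-(1+rb)g$. Integrating along the characteristics with $|v|\le T$, we get
\[
\rho(t,x)\ge\mathcal F(b):=(1-e^{-T})(1-\mT(T))\frac{\lambda b}{1+rb}.
\]
The function $\mathcal F$ is continuous and increasing. It has a fixed point $b_T<1$, with $\mathcal F(b)>b$ on $(0,b_T)$, and $b_T\to1$ as $T\to\infty$.

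Let $t\ge t_0$, with $t_0$ large. If $-2\log t\le y\le-\log t$, then $\rho(t,x)\ge b_T$ by Step 1. If $y\le-2\log t$, then by \eqref{eq:Xprop} the cylinder lies in the region which defines $\underline\rho$. Hence
\[
\underline\rho(t)\ge\min\Big(b_T,\ \mathcal F\big(\inf_{[t-T,t]}\underline\rho\big)\Big)\qquad\text{for }t\ge t_0 .
\]
For $t_2>t_0$, the infimum $b$ of $\underline\rho$ over $[t_0-T,t_2]$ is positive, and it satisfies $b\ge\min(b',b_T,\mathcal F(b))$, where $b'=\inf_{[t_0-T,t_0]}\underline\rho>0$. It follows that $b\ge\min(b',b_T)$. So $b_\infty=\liminf\underline\rho$ is positive. As $b_\infty\ge\min(b_T,\mathcal F(b_\infty))$, we obtain $b_\infty\ge b_T$. Letting $T\to\infty$ gives $\underline\rho\to1$. Thus $\rho(t,x)-(1+e^y)^{-1}\to0$ uniformly on $\R^n$.

\step{3: The kinetic density.}

By Step 2 and \eqref{eq:Xprop}, we have $\rho(t-s,x-sv)=P(s)+o(1)$, where $P(s)=(1+e^{y+rs})^{-1}$. This is uniform in $x$, for $0\le s\le T$ and $|v|\le T$. The function $P$ is a homogeneous solution of \eqref{eq:g} in reversed time. Along the characteristic, $g-P$ therefore has absorption rate $1+r\rho$ and source $(\lambda-rP)(\rho-P)=o(1)$. Hence $|g(t,x,v)-P(0)|\le e^{-T}+o(1)$ for $|v|\le T$. We integrate against $M$ and let $T\to\infty$.
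\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
Here $\Phi(w)=w^\gamma/\gamma+\log Z$. Set $p=\bar p\,t^{-1/\gamma}$ in \eqref{eq:X}. Then $X(t)/t^{1+1/\gamma}$ is the maximum of a smooth function of $\bar p$, which depends smoothly on the small parameters $a=t^{-2/\gamma}$ and $b=t^{-1}\log(B(t)/Z)$. For $a=b=0$, this function is $(r\bar w-\bar w^{\gamma+1}/\gamma)/\lambda$, where $\bar w=\lambda/\bar p$. It has a nondegenerate maximum at $\bar w^\gamma=\gamma r/(1+\gamma)$, with value $\Upsilon_0$. By Lemma \ref{lem:E}, the maximizer in \eqref{eq:X} converges to this point. The implicit function theorem and Taylor's formula give
\[
\frac{X(t)}{t^{1+1/\gamma}}=\sum_{j=0}^d\Upsilon_ja^j+\frac{\bar w}\lambda\,b+O\big(a^{d+1}+a|b|+b^2\big),
\]
and the remainder is $o(1/t)$. For $\gamma\ge2$, differentiating in $a$ gives $\Upsilon_1=m_2(1-\bar w^\gamma/\lambda)/\bar w$. For $\gamma=2$ in case (b), we find $\Upsilon_1\sqrt t\sim\frac{3+r}{2r}\ell(t)$ and $B(t)/Z\to(1+r)/(\sqrt3\,r)$. This is \eqref{eq:gaussfront}.
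\end{proof}

\end{document}
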